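\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Universality of the Hirota-Miwa equation among integrable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which birational maps are contained in the one-dimensional reductions of the coefficient-free Hirota-Miwa equation.
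First we describe solutions of these reductions in terms of possibly singular curves.
Next we construct such a curve for any translation on any commutative algebraic group.
Combining the two, we prove that a birational map is algebraically integrable if and only if, after a finite extension of its first integrals, it is conjugate to an iterate of a three-term Gale-Robinson recurrence, in gauge-invariant variables, on an invariant subvariety.
One explicit two-parameter family of recurrences, with all coefficients equal to $1$, suffices in every dimension.
In particular, every algebraically integrable map is solved by a single tau function with the Laurent property.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The Hirota-Miwa equation \cite{hirota, miwa} is commonly regarded as the master equation of discrete integrable systems, since so many of them have been derived from it by reduction \cite{zabrodin}.
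It thus plays the part that Ward \cite{ward} proposed for the self-dual Yang-Mills equations in the continuous case.
The evidence for this view consists of examples, each with its own construction.

In this paper we prove a general statement of this kind for maps.
We use the following notion of integrability.

\begin{definition}[algebraic integrability]\label{defi:int}
Let $F$ be a birational self-map of an irreducible variety $X$.
An invariant fibration is a dominant rational map $X \dashrightarrow S$ that is unchanged by composition with $F$.
The map $F$ is algebraically integrable if there is an invariant fibration such that, over an algebraic closure of the function field of $S$, the map induced on the generic fibre is birationally conjugate to a translation $x \mapsto x + \xi$ on a commutative algebraic group $G$.
\end{definition}

The group $G$ need not be compact or connected, and no Poisson structure is assumed.
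The definition covers the QRT maps \cite{qrt} and all maps that are linearized on Jacobians, Prym varieties or other abelian varieties, or on their extensions by affine groups.

The reductions that we use are the three-term Gale-Robinson recurrences
\begin{equation}\label{eq:gr}
	f_m f_{m+l} = f_{m+a} f_{m+l-a} + f_{m+b} f_{m+l-b},
\end{equation}
written in terms of the gauge-invariant variables
\begin{equation}\label{eq:y}
	y_m = \frac{f_{m+a} f_{m+l-a}}{f_{m+b} f_{m+l-b}}.
\end{equation}
They have the Laurent property \cite{fz}, and Mase \cite{mase} showed that their degrees grow at most quadratically.
It is essential to limit the class of reductions in some such way.
For instance, the Hankel determinants of an arbitrary sequence satisfy a two-dimensional reduction of the Hirota-Miwa equation.

\begin{example}[Somos-4]
For $(l, a, b) = (4, 1, 2)$ we have $y_{m+1} y_{m-1} = (1 + y_m)/y_m^2$.
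This is a QRT map with the first integral
\[
	y_0 y_1 + \frac{1}{y_0} + \frac{1}{y_1} + \frac{1}{y_0 y_1},
\]
and it acts on the level curves as a translation \cite{hone}.
\end{example}

Much is known in the direction from the recurrence to the geometry.
Hone, Kouloukas and Ward \cite{hkw} found Lax pairs for (\ref{eq:gr}).
Goncharov and Kenyon \cite{gk} placed the periodic Hirota-Miwa equation among the dimer integrable systems, and Fock \cite{fock} solved these on the Jacobians of their spectral curves (see also \cite{ggk}).
In the opposite direction, particular families of integrable maps have been brought to the form (\ref{eq:gr}) with periodic coefficients \cite{hkq, hk}, and the $q$-Painlev\'e equations have been obtained from Hamiltonian reductions of dimer systems \cite{bgms}.
We do not know of an earlier result that applies to an arbitrary integrable map.

Our aim is to show that {\em the algebraically integrable maps are exactly the maps that, after a finite extension of their first integrals, are conjugate to an iterate of a recurrence (\ref{eq:gr}), in the variables (\ref{eq:y}), on an invariant subvariety} (Theorem~\ref{thm:main}).
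The recurrences with
\begin{equation}\label{eq:family}
	l = 2(p^2 + 4pq + q^2), \qquad a = 3pq, \qquad b = 2p(p + 2q)
\end{equation}
already contain all of them.

It is classical that every abelian variety embeds in a Jacobian, but this is far from sufficient.
A spectral curve of (\ref{eq:gr}) carries two functions whose zeros and poles form four divisors of pairwise coprime degrees.
Since the coefficients of (\ref{eq:gr}) are equal to $1$, certain monomials in these functions must take prescribed values along the whole of each divisor.
Moreover, the translation is dictated by the same divisors, and it has to lie exactly in the given subgroup.
The main point of the paper is that all these conditions can be met at once.

In \textsection\ref{sec:gr}, we fix notation and say what it means for a map to be embedded in a recurrence.
In \textsection\ref{sec:spec}, we construct solutions from spectral data and show that the data can be recovered from the solution.
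This section adapts known ideas, going back to Krichever \cite{krichever}, to singular curves and to coefficients equal to $1$; the flags that we use are those of \cite{fock}, and the linear problem is that of \cite{doliwa}.

In \textsection\ref{sec:curve}, we construct spectral data for a given group and translation (Proposition~\ref{prop:curve}).
In \textsection\ref{sec:deg}, we prepare the converse.
For general initial values it is in essence contained in \cite{gk, fock}, but we need it on every invariant subvariety and therefore give a proof.
The main theorem and its consequences are in \textsection\ref{sec:main}.

The base field $k$ is algebraically closed and of characteristic $0$.
Varieties are reduced, and they may be reducible unless we say otherwise.


\section{Gale-Robinson recurrences}\label{sec:gr}

In this section, we describe the phase space of (\ref{eq:gr}) and its relation to the Hirota-Miwa equation.
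We always assume that $0 < a, b < l$, $b \notin \{a, l-a\}$ and $\gcd(l, a, b) = 1$.

From (\ref{eq:gr}) and (\ref{eq:y}) we obtain
\begin{equation}\label{eq:ysys}
	y_m y_{m+l} = \frac{(1 + y_{m+a})(1 + y_{m+l-a})}{(1 + y_{m+b}^{-1})(1 + y_{m+l-b}^{-1})},
\end{equation}
which defines a birational map $\Phi \colon (y_0, \ldots, y_{l-1}) \mapsto (y_1, \ldots, y_l)$.
Let $\cY \subset \PP^l$ be the closure of the image of the rational map $(f_0, \ldots, f_{l-1}) \mapsto (y_0, \ldots, y_{l-1})$.
It is irreducible and $\Phi$-invariant.

A point of $\cY$, with coordinates in any extension of $k$, is called regular if all the $y_m$ $(m \in \Z)$ are finite and different from $0$ and $-1$.
A solution of (\ref{eq:gr}) without zero terms gives a regular point, and $\Phi$ is a local isomorphism along the orbit of a regular point.

\begin{definition}[embedded map]
Let $W \subset \cY$ be a subvariety whose generic points are regular and are permuted by $\Phi^N$ for some $N \ge 1$.
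A birational map that is birationally conjugate to $\Phi^N|_W$ is said to be embedded in the recurrence (\ref{eq:gr}).
\end{definition}

For $h \in \Z^4$ put $|h| = h_1 + \cdots + h_4$, and let $L_d = \{ h \, | \, |h| = d \}$ and $L = L_0$.
Let $e_1, \ldots, e_4$ be the unit vectors.
For $h \in L_2$, the six points $h - e_i - e_j$ $(i \ne j)$ are the vertices of an octahedron in $L$.
Writing $\tau_{ij} = \tau(h - e_i - e_j)$, the Hirota-Miwa equation for a function $\tau$ on $L$ is
\begin{equation}\label{eq:hm}
	\tau_{13} \tau_{24} = \tau_{12} \tau_{34} + \tau_{14} \tau_{23}.
\end{equation}
Let
\[
	(c_1, c_2, c_3, c_4) = (0, \ l-b, \ l-a-b, \ l-a), \qquad \varphi(h) = \sum_i c_i h_i.
\]
The $c_i$ are distinct and their differences have no common factor, so that $\varphi \colon L \to \Z$ is surjective.
We denote its kernel by $\Lambda$.
If $\tau(h) = f_{\varphi(h)}$, then (\ref{eq:hm}) becomes (\ref{eq:gr}) with $m = \varphi(h) - c_2 - c_4$, and $y_m = \tau_{12}\tau_{34} / (\tau_{14}\tau_{23})$.
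Thus $\varphi$ is a reduction in the sense of \cite{mase}.

Let $\omega_1 = (0, c_3 - c_4, c_4 - c_2, c_2 - c_3) \in \Lambda$, and define $\omega_2, \omega_3, \omega_4$ in the same way, with the zero in the corresponding position.
Let
\[
	d_1 = \gcd(a, b), \quad d_2 = \gcd(l-a, b), \quad d_3 = \gcd(l-a, l-b), \quad d_4 = \gcd(a, l-b).
\]

\begin{lemma}\label{lem:lattice}
The $d_i$ are pairwise coprime.
The linear forms $\lambda \mapsto \lambda_i$ on $\Lambda$ are pairwise non-proportional.
The $i$-th form has image $d_i \Z$, and its kernel is generated by $\mu_i = \omega_i / d_i$.
\end{lemma}
\begin{proof}
The number $d_i$ is the greatest common divisor of the differences of the $c_j$ with $j \ne i$.
A prime dividing two of the $d_i$ would therefore divide all differences.
Since the $c_i$ are distinct, a nonzero element of $\Lambda$ has at most one zero entry, which gives the second statement.
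The equation $\sum_{i \le 3} \lambda_i (c_i - c_4) = 0$ can be solved for given $\lambda_1$ if and only if $d_1$ divides $\lambda_1(c_1 - c_4)$, that is, if and only if $d_1$ divides $\lambda_1$.
The other indices are similar.
Finally, $\mu_i$ is primitive.
\end{proof}

\begin{example}\label{exa:family}
Let $p, q$ be coprime odd positive integers with $3 \mid q$, and define $l, a, b$ by (\ref{eq:family}).
Then
\[
	(d_1, d_2, d_3, d_4) = (p, \ p + 2q, \ 2p + q, \ q),
\]
as one sees from $a = 3 d_1 d_4$, $l - a = d_2 d_3$, $b = 2 d_1 d_2$ and $l - b = 2 d_3 d_4$.
We have $c = (0, 2 d_3 d_4, d_2 d_4, d_2 d_3)$.
Up to sign,
\[
	\mu_2 = (2 d_1, 0, -d_3, d_4), \qquad \mu_3 = (d_1, -d_2, 0, 2 d_4),
\]
and we fix the signs in this way.
By Lemma~\ref{lem:lattice}, these two vectors form a basis of $\Lambda$.
We have $\pm\mu_1 = \mu_2 - 2\mu_3$ and $\pm\mu_4 = \mu_3 - 2\mu_2$.
We shall also use
\[
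	\eta = (-pq, 0, 0, pq) \in L, \qquad N = \varphi(\eta) = pq(p + 2q)(2p + q).
\]
\end{example}


\section{Spectral data}\label{sec:spec}

In this section, we attach solutions of (\ref{eq:gr}) to line bundles on curves.
Let $K$ be an algebraically closed extension of $k$, and put
\[
	\varepsilon_i(h) = (-1)^{h_1 + \cdots + h_{i-1}}.
\]

\begin{definition}[spectral data]
Spectral data for (\ref{eq:gr}) consist of an integral projective curve $C$ over $K$, smooth points $P_i(j) \in C$ $(1 \le i \le 4, \ j \in \Z)$, and a homomorphism $\lambda \mapsto \zeta^\lambda$ from $\Lambda$ to $K(C)^\times$, subject to the conditions below.
We define divisors by
\[
	D_i(0) = 0, \qquad D_i(j) - D_i(j-1) = P_i(j), \qquad D(h) = \sum_i D_i(h_i).
\]
\begin{itemize}
\item[(S1)]
$P_i(j + d_i) = P_i(j)$, and $P_i(j) \ne P_{i'}(j')$ whenever $i \ne i'$.
\item[(S2)]
The Cartier divisor of $\zeta^\lambda$ is $-D(\lambda)$, and the $\zeta^\lambda$ generate $K(C)$ over $K$.
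\item[(S3)]
$\zeta^{\mu_i}$ takes the value $\varepsilon_i(\mu_i)$ at every $P_i(j)$.
\end{itemize}
Let $g$ be the arithmetic genus of $C$.
A line bundle $\cL$ of degree $g - 1$ is admissible if $H^0(C, \cL(D(h))) = 0$ for all $h \in L$.
\end{definition}

For each $h$, this vanishing holds on a dense open subset of $\Pic^{g-1}(C)$.
Hence a generic line bundle is admissible.

\begin{proposition}\label{prop:sol}
An admissible line bundle $\cL$ determines a solution of (\ref{eq:gr}) without zero terms, and hence a regular point $y(\cL) \in \cY$.
The map $y \colon \Pic^{g-1}(C) \dashrightarrow \cY$ is rational, is regular at admissible points, and is defined over any field of definition of the data.
If $\eta \in L$ and $d_i \mid \eta_i$ for all $i$, then
\begin{equation}\label{eq:shift}
	y(\cL(D(\eta))) = \Phi^{\varphi(\eta)}(y(\cL)).
\end{equation}
\end{proposition}
\begin{proof}
Let $V(h) = H^0(C, \cL(D(h)))$, regarded as a space of rational sections of $\cL$.
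By admissibility and the Riemann-Roch theorem, $\dim V(h) = \max(|h|, 0)$.

Choose a trivialization of the fibre of $\cL(D_i(j))$ at $P_i(j)$ for all $i, j$.
Evaluation at $P_i(h_i)$ then gives a functional $\ell_i$ on $V(h)$ with kernel $V(h - e_i)$.
Multiplication by $\varepsilon_i(\lambda)\zeta^\lambda$ maps the fibre with index $(i, j)$ to the one with index $(i, j + \lambda_i)$.
By (S3), it is the identity when $\lambda_i = 0$.
We may therefore choose the trivializations so that
\begin{equation}\label{eq:equiv}
	\ell_i(\zeta^\lambda \psi) = \varepsilon_i(\lambda) \ell_i(\psi) \qquad (\psi \in V(h), \ \zeta^\lambda\psi \in V(h + \lambda)).
\end{equation}

For $h \in L_1$, let $\psi_h$ span $V(h)$.
All four numbers $\ell_i(\psi_h)$ are nonzero.
Let us find $\tau \colon L \to K^\times$ such that
\begin{equation}\label{eq:tau}
	\frac{\tau(h - e_i)}{\tau(h - e_j)} = \frac{\varepsilon_i(h) \ell_i(\psi_h)}{\varepsilon_j(h) \ell_j(\psi_h)} \qquad (h \in L_1).
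\end{equation}
This prescribes one ratio on each edge of the tetrahedral-octahedral honeycomb with vertex set $L$.
Every triangle of the honeycomb is a face of an octahedron, so it suffices to check consistency on octahedra.

Let $h \in L_2$, and let $M_{ij} \in K^\times$ be the ratio of $\ell_i \wedge \ell_j$ to a fixed volume form on the plane $V(h)$.
The vector $\psi_{h - e_i}$ spans $\ker \ell_i$, so it can be scaled to satisfy $\ell_j(\psi_{h - e_i}) = M_{ij}$ for all $j \ne i$.
The numbers
\[
	T_{ij} = \varepsilon_i(h) \varepsilon_j(h - e_i) M_{ij}
\]
are symmetric in $i, j$, and $T_{ij} = -\varepsilon_i(h)\varepsilon_j(h) M_{ij}$ for $i < j$.
On this octahedron, (\ref{eq:tau}) says exactly that $\tau_{ij}$ is proportional to $T_{ij}$.
Hence $\tau$ exists, and the Pl\"ucker relation $M_{13}M_{24} = M_{12}M_{34} + M_{14}M_{23}$ gives (\ref{eq:hm}).

By (\ref{eq:equiv}), the right-hand side of (\ref{eq:tau}) is $\Lambda$-periodic.
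Thus $\tau(h + \lambda)/\tau(h)$ does not depend on $h$ and is a character of $\Lambda$.
Extending it to $L$ and dividing $\tau$ by the extension, we obtain a $\Lambda$-periodic solution of (\ref{eq:hm}), that is, a solution of (\ref{eq:gr}).

The corresponding $y_m = M_{12}M_{34}/(M_{14}M_{23})$ is a cross-ratio of the four lines $V(h - e_i) \subset V(h)$.
It is therefore independent of all choices, and it depends regularly on $\cL$ by cohomology and base change.
Replacing $\cL$ by $\cL(D(\eta))$ replaces $V(h)$ by $V(h + \eta)$, which proves (\ref{eq:shift}).
\end{proof}

Conversely, the solution remembers the data.

\begin{proposition}\label{prop:rec}
Consider two sets of spectral data for (\ref{eq:gr}), on curves $C$ and $C'$, and admissible line bundles with $y(\cL) = y(\cL')$.
Then there are a character $\chi \colon \Lambda \to K^\times$, trivial on $\mu_1, \ldots, \mu_4$, and a $K$-isomorphism $K(C) \to K(C')$ that sends $\zeta^\lambda$ to $\chi(\lambda)\zeta'^\lambda$.
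If it comes from an isomorphism of curves that matches the marked points, then the latter identifies $\cL$ with $\cL'$.
\end{proposition}
\begin{proof}
Let $\tau, \tau'$ be as in (\ref{eq:tau}) and let $\gamma = \tau'/\tau$.
By (\ref{eq:ysys}), all the $y_m$ agree.
Hence $\gamma_{12}\gamma_{34} = \gamma_{13}\gamma_{24} = \gamma_{14}\gamma_{23}$ on every octahedron.
This means that, for $h \in L_1$, the ratio $\gamma(h - e_i)/\gamma(h - e_j)$ depends only on $(h_i, h_j)$; call it $\rho_{ij}(h_i, h_j)$.
Any three coordinates of $h$ can be chosen freely, and $\rho_{ij}\rho_{jj'} = \rho_{ij'}$.
It follows that $\rho_{ij} = \rho_i(h_i)/\rho_j(h_j)$ for some functions $\rho_i$ on $\Z$.
After rescaling the trivializations for $\cL'$ and the vectors $\psi'_h$, we may thus assume that
\[
	\ell'_i(\psi'_h) = \ell_i(\psi_h) \qquad (h \in L_1, \ 1 \le i \le 4).
\]
(The normalization (\ref{eq:equiv}) is no longer needed.)
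For $h \in L_2$, the functionals $\ell_1, \ell_2$ are coordinates on $V(h)$.
Hence $\psi_{h - e_3}$ and $\psi_{h - e_4}$ are linear combinations of $\psi_{h - e_1}$ and $\psi_{h - e_2}$, with the same coefficients as for $\psi'$.

Now let $|h| \ge 1$, and consider the $\psi_{h - \nu}$ with $\nu \in \Z^4_{\ge 0}$ and $|\nu| = |h| - 1$.
Those with $\nu_3 = \nu_4 = 0$ lie in different steps of the filtration $V(h) \supset V(h - e_1) \supset \cdots$, so they form a basis of $V(h)$.
By induction on $\nu_3 + \nu_4$, the others have the same coordinates in this basis as their primed counterparts.
We obtain a linear isomorphism
\[
	\Theta \colon V = \bigcup_h V(h) \to V' = \bigcup_h V'(h)
\]
with $\Theta(\psi_h) = \psi'_h$ and $\Theta(V(h)) = V'(h)$.

The operator $\zeta'^{-\lambda}\Theta\zeta^\lambda\Theta^{-1}$ preserves every line $V'(h)$, $h \in L_1$.
It has four distinct eigenlines in each plane $V'(h)$, $h \in L_2$, so it is scalar on each of these planes, and hence on $V'$.
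Call this scalar $\chi(\lambda)$; it is multiplicative in $\lambda$.
The annihilator of $V$ in the group ring $K[\Lambda]$ is the ideal of relations among the $\zeta^\lambda$.
By (S2), we therefore obtain the required isomorphism of fields, and $\Theta$ extends to an isomorphism between the spaces of rational sections of $\cL$ and $\cL'$.

The points $P_i(j)$, $j \in \Z$, are the places at which $\ord \zeta^\lambda$ is a negative multiple of the form $\lambda_i$.
So they correspond to the points $P'_i(j')$, and (S3) gives $\chi(\mu_i) = 1$.
The last statement holds because $V(h)$ and $V'(h)$ generate $\cL(D(h))$ and $\cL'(D(h))$ when $|h|$ is large.
\end{proof}


\section{Algebraic groups and spectral curves}\label{sec:curve}

In this section, we show that every translation is produced by spectral data for a recurrence of the form (\ref{eq:family}).
We begin with an arbitrary curve.
The following lemma is a variant of the pinching construction of Brion \cite{brion}.

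\begin{lemma}\label{lem:pic}
Every commutative algebraic group $G$ over $K$ is a closed subgroup of $\Pic^0(C_0)$ for some integral projective curve $C_0$.
\end{lemma}
\begin{proof}
The identity component of $G$ is divisible, so $G$ is its product with a finite group.
Embedding the finite group in a torus, we may assume that $G$ is connected.
Then $G$ is an extension of an abelian variety $A$ by a product of copies of $\mathbb{G}_m$ and $\mathbb{G}_a$.
Such an extension is given by a point of the dual variety $A^\vee$ for each $\mathbb{G}_m$, and by a vector in $\operatorname{Lie} A^\vee = H^1(A, \cO)$ for each $\mathbb{G}_a$ \cite[Ch.~VII]{serre}.

In $A^\vee \times \PP^2$, choose for each $\mathbb{G}_m$ two points whose first components differ by the given point.
Choose for each $\mathbb{G}_a$ a point with a nonzero tangent vector whose first component is the given vector.
We take all these points to be distinct.
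A general complete intersection curve $\tilde{C}$ of high degree through these points and tangent vectors is smooth and connected \cite{ak}.
By the Lefschetz theorem, $A = \Pic^0(A^\vee \times \PP^2) \to \Pic^0(\tilde{C})$ is injective.

Let $C_0$ be obtained from $\tilde{C}$ by gluing each pair to a node and turning each of the other points into an ordinary cusp.
Then $\Pic^0(C_0)$ is the extension of $\Pic^0(\tilde{C})$ given by the differences of the pairs and by the tangent vectors of the Abel map at the cusps \cite[Ch.~V and VII]{serre}.
The dual of $A \to \Pic^0(\tilde{C})$ is induced by the projection $\tilde{C} \to A^\vee$, so it sends these classes to the classes defining $G$.
Hence the preimage of $A$ in $\Pic^0(C_0)$ is isomorphic to $G$.
\end{proof}

For the recurrences of Example~\ref{exa:family} we write $u = \zeta^{\mu_2}$ and $v = \zeta^{\mu_3}$.
The second property in the next proposition will ensure that different level sets of a map are not mixed up.

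\begin{proposition}\label{prop:curve}
Let $K$ be the algebraic closure of a finitely generated extension $K_0$ of $k$.
Let $G$ be a commutative algebraic group over $K$ and $\xi \in G(K)$.
There is an integer $n_0$ such that, for all primes $n_1 \ge n_0$ and $n_2 \ge 2n_1 + n_0$, the recurrence of Example~\ref{exa:family} with $p = 5n_1$ and $q = 3n_2$ has spectral data with the properties below.
The data and the embedding in (1) are defined over a finite extension $K_1$ of $K_0$, which can be required to contain any given one.
\begin{itemize}
\item[(1)]
$G$ is a closed subgroup of $\Pic^0(C)$ of codimension at least $2$, and $\xi$ is the class of $D(\eta)$.
\item[(2)]
Let $\iota, \iota'$ be $k$-embeddings of $K_1$ in an algebraically closed field $\Omega$.
If there is an $\Omega$-isomorphism between the function fields of $C^\iota$ and $C^{\iota'}$ that preserves $u$ and $v$, then $\iota = \iota'$.
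\end{itemize}
\end{proposition}
\begin{proof}
Take $G \subset \Pic^0(C_0)$ as in Lemma~\ref{lem:pic}, let $g_0$ be the arithmetic genus of $C_0$, and fix a smooth point $Q_0 \in C_0$.
Let $r - 1$ be the transcendence degree of $K_0$ over $k$, and put $n_0 = 2g_0 + r + 6$.

First we choose two maps $z_1, z_2 \colon C_0 \to \PP^1$.
Take $\xi' \in \Pic^0(C_0)$ with $n_2\xi' = \xi$.
The class $n_1 Q_0 - \xi'$ is very ample.
It therefore contains a divisor $Z$ consisting of $n_1$ distinct smooth points other than $Q_0$, and there is a morphism $z_1$ with zero divisor $Z$ and with a simple pole at $Q_0$.
Note that
\begin{equation}\label{eq:xi}
	n_1 n_2 Q_0 - n_2 Z \sim \xi.
\end{equation}
Let $K_1$ be a finite extension of $K_0$ over which everything chosen so far is defined, including the individual points of $Z$.
By the primitive element theorem, $K_1 = k(\kappa_1, \ldots, \kappa_r)$ for some $\kappa_j$.
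For degree reasons, $H^1(C_0, \cO((n_2 - r - 1)Q_0 - 2Z)) = 0$.
Hence there is a section $1/z_2$ of $\cO(n_2 Q_0 - Z)$, defined over $K_1$, that has simple zeros along $Z$ and has the expansion
\begin{equation}\label{eq:jet}
	1/z_2 = z_1^{n_2}\left(1 + \kappa_1 z_1^{-1} + \cdots + \kappa_r z_1^{-r} + \cdots\right)
\end{equation}
at $Q_0$.
Thus $z_2$ has zero divisor $n_2 Q_0$ and has simple poles along $Z$.

Next we define $C$.
Let $\sigma \in k$ satisfy $\sigma^2 = 1 - \sigma$, and put
\[
	R_1(s) = s(s-1)(s-\sigma), \qquad R_2(t) = t(t-1)(t-\sigma)(t-2)(t-3),
\]
\[
	C = \{ (P, s, t) \in C_0 \times \PP^1 \times \PP^1 \, | \, z_1(P) = R_1(s), \ z_2(P) = R_2(t) \}.
\]
As a fibre product, $\pi \colon C \to C_0$ is finite and flat of degree $15$.
The cubic cover is totally ramified at $Q_0$, and the quintic cover is totally ramified along $Z$.
Since $3$ and $5$ are coprime, $C$ is integral.

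The points of $C$ over $Z$ are the $(P, \theta, \infty)$ with $R_1(\theta) = 0$, and $1/t$ is a local parameter at each of them.
The points over $Q_0$ are the $(Q_0, \infty, \theta)$ with $R_2(\theta) = 0$, and $1/s$ is a local parameter at each of them.
In particular all these points are smooth.
For $\theta \in \{0, 1, \sigma\}$, the fibres $s = \theta$ and $t = \theta$ are
\[
	\alpha_\theta = 5 \sum_{P \in Z} (P, \theta, \infty), \qquad \beta_\theta = 3n_2 \, (Q_0, \infty, \theta).
\]
They have degrees $p$ and $q$, and these six divisors are disjoint.
Put
\[
	D_1 = \alpha_0, \qquad D_2 = \alpha_\sigma + 2\beta_1, \qquad D_3 = 2\alpha_1 + \beta_\sigma, \qquad D_4 = \beta_0.
\]
Then $\deg D_i = d_i$.
Listing the points of $D_i$ with multiplicity and repeating periodically, we obtain points $P_i(j)$ that satisfy (S1), with $D_i(d_i) = D_i$.

Define
\[
	u = \frac{(s-1)^2(t-\sigma)}{\sigma^2 s^2 t}, \qquad v = \frac{(s-\sigma)(t-1)^2}{\sigma^2 s t^2}.
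\]
Their divisors are $D_3 - 2D_1 - D_4 = -D(\mu_2)$ and $D_2 - D_1 - 2D_4 = -D(\mu_3)$.
Their degrees $d_3$ and $d_2$ are coprime, so they generate $K(C)$.
This proves (S2).

Since the $d_i$ are odd, $\varepsilon_i(\mu_i) = 1$ for all $i$.
Recall that $t = \infty$ on every $\alpha_\theta$ and $s = \infty$ on every $\beta_\theta$.
Hence
\begin{align*}
	u|_{\alpha_\sigma} = v|_{\beta_\sigma} &= \frac{(\sigma - 1)^2}{\sigma^4} = 1, &
	u|_{\beta_1} = v|_{\alpha_1} &= \frac{1 - \sigma}{\sigma^2} = 1.
\end{align*}
Moreover, the functions
\begin{equation}\label{eq:corner}
	\frac{u}{v^2} = \frac{\sigma^2 (s-1)^2 (t-\sigma) t^3}{(s-\sigma)^2 (t-1)^4}, \qquad
	\frac{v}{u^2} = \frac{\sigma^2 (s-\sigma) s^3 (t-1)^2}{(s-1)^4 (t-\sigma)^2}
\end{equation}
are equal to $1$ on $\alpha_0$ and on $\beta_0$ respectively.
This proves (S3).

Let us show (1).
By flat base change,
\[
	\pi_*\cO_C = \left(\cO \oplus z_1^*\cO(-1)^{\oplus 2}\right) \otimes \left(\cO \oplus z_2^*\cO(-1)^{\oplus 4}\right),
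\]
which is the sum of $\cO$ and of line bundles of negative degree.
Therefore $H^0(C, \pi^*\mathcal{M}) = H^0(C_0, \mathcal{M})$ for $\mathcal{M} \in \Pic^0(C_0)$, and $\pi^*$ is injective on $\Pic^0(C_0)$.
The same formula gives $g \ge g_0 + 2$.
We identify $G$ with its image under $\pi^*$.
Since $\pi^* Z \sim 3\alpha_0$ and $\pi^*(n_2 Q_0) \sim 5\beta_0$, we obtain from (\ref{eq:xi}) that
\[
	D(\eta) = 5n_1\beta_0 - 3n_2\alpha_0 \sim \pi^*(n_1 n_2 Q_0 - n_2 Z) \sim \xi.
\]

Finally we show (2).
The point $(Q_0, \infty, 0)$ is the only place of $C$ with $\ord v = 2 \ord u < 0$, so it is preserved by the isomorphism.
Regard $1/u$ and $v/u^2 - 1$ as functions of the independent variables $1/s$ and $t$.
They vanish at the origin, and by (\ref{eq:corner}) their Jacobian there is $\pm\sigma(4 - \sigma) \ne 0$.
Hence, in the completion at our place, $1/s$ and $t$ are given by fixed power series over $k$ in $1/u$ and $v/u^2 - 1$.
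The isomorphism must therefore preserve $s$ and $t$, and so also $z_1$ and $z_2$.
Comparing the expansions (\ref{eq:jet}), we find $\iota(\kappa_j) = \iota'(\kappa_j)$ for all $j$.
\end{proof}


\section{Degrees along orbits}\label{sec:deg}

In this section, we express algebraic integrability in terms of degrees, in a form that passes to invariant subvarieties.
The degree of a closed subset of a product of projective spaces means the sum of the degrees of its components in the Segre embedding.

\begin{definition}[bounded orbit]
Let $F$ be a birational self-map of $X \subset \PP^n$.
Let $x$ be a point of $X$ over an algebraically closed extension of $k$, such that $F$ is a local isomorphism along its two-sided orbit.
Let $O(x)$ be the closure of this orbit, and let $\Gamma_m(x)$ be the closure of $\{ (F^j x, F^{j+m} x) \, | \, j \in \Z \}$.
The orbit is bounded if the degrees of the $\Gamma_m(x)$, $m \in \Z$, are bounded.
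\end{definition}

Note that $\Gamma_m(x)$ is the graph of $F^m$ on $O(x)$.
All points in the next lemma are assumed to be as in this definition.

\begin{lemma}\label{lem:bdd}
\begin{itemize}
\item[(1)]
If there are closed sets $\Gamma'_m \supset \Gamma_m(x)$ of bounded degree, contained in the closure of the graph of $F^m$, then the orbit of $x$ is bounded.
\item[(2)]
An equivariant rational map that is defined along a bounded orbit sends it to a bounded orbit.
For $N \ge 1$, the orbit of $x$ is bounded for $F$ if and only if it is bounded for $F^N$.
\item[(3)]
If $X$ is irreducible and the orbit of its generic point is bounded, then the orbit of every point is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
(1)
Over the open set where $F^m$ is a morphism, $\Gamma_m(x)$ coincides with $\Gamma'_m \cap (O(x) \times \PP^n)$.
It is thus a union of components of this intersection, and B\'ezout's inequality \cite[Example~12.3.1]{fulton} applies.

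(2)
A fixed rational map sends subvarieties of bounded degree to subvarieties of bounded degree, which gives the first statement.
Each $\Gamma_m(x)$ for $F$ is a union of $N$ images of one of the corresponding sets for $F^N$, under maps $F^i \times F^j$ with $0 \le i, j < 2N$.
This gives one direction of the second statement, and the other follows from (1).

(3)
Let $\tilde{x}$ be the generic point.
Choose a valuation ring of the algebraic closure of $k(X)$ that dominates the local ring of $X$ at $x$.
Then $F^j\tilde{x}$ specializes to $F^j x$ for every $j$.
The specialization of $\Gamma_m(\tilde{x})$ has no larger degree and contains $\Gamma_m(x)$.
It lies in the closure of the graph of $F^m$, because this closure is defined over $k$.
Now apply (1).
\end{proof}

\begin{lemma}\label{lem:weil}
If $X$ is irreducible and the orbit of its generic point $x$ is bounded, then $F$ is algebraically integrable.
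\end{lemma}
\begin{proof}
Let $k(S) \subset k(X)$ be the field of all first integrals.
The ideal of $O(x)$ is defined over $k(X)$ and is stable under $F^*$, so it is defined over $k(S)$.
Since $O(x)$ contains $x$ and lies in a fibre of $X \dashrightarrow S$, it is the generic fibre.

The geometric components of this fibre, say $d$ in number, are permuted cyclically.
On one of them, the iterates of $F^d$ have graphs of bounded degree.
By Weil's regularization theorem (\cite{weil}; see \cite[\textsection 3]{bms} for this form), $F^d$ acts on a birational model as an element $\xi$ of an algebraic group acting faithfully.
Let $G$ be the closure of the subgroup generated by $\xi$; it is commutative.
As $F^d$ has no nonconstant first integral on the component, $G$ has a dense orbit \cite{rosenlicht}.
By commutativity this orbit is free, so the component is birational to $G$, and $G$ is connected.
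Choosing $\xi'$ with $d\xi' = \xi$, we see that $F$ is conjugate on the whole fibre to the translation by $(\xi', 1)$ on $G \times \Z/d\Z$.
\end{proof}

\begin{proposition}\label{prop:bdd}
For any recurrence (\ref{eq:gr}), every regular point of $\cY$ has a bounded orbit.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bdd}~(3), it suffices to treat the generic point.
We show by counting dimensions that it comes from spectral data.

The forms $\lambda_i$ add up to zero.
By Lemma~\ref{lem:lattice}, there is therefore a convex lattice quadrilateral $\Delta \subset \Lambda \otimes \mathbb{R}$ whose $i$-th edge has outer normal $\lambda_i$ and is equal to $\pm\omega_i$ as a vector.
We have $|\det(\omega_i, \omega_j)| = |c_{i'} - c_{j'}|$, where $i', j'$ are the two remaining indices.
Split the four edges into two pairs and add the absolute values of the two determinants.
For the two splittings into adjacent edges, the sum is twice the area.
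For the splittings $(14)(23)$ and $(12)(34)$, it is $l$.
As there are only three splittings, twice the area is $l$.
If $g$ is the number of interior lattice points, Pick's formula gives
\begin{equation}\label{eq:pick}
	l = 2g + \sum_i d_i - 2.
\end{equation}

Multiplying $f_m$ by a geometric progression, or by a nonvanishing sequence of period $d_i$, preserves both (\ref{eq:gr}) and $y_m$.
Since the $d_i$ are pairwise coprime, these transformations form a group of dimension $\sum_i d_i - 2$, which acts freely on solutions without zero terms.
Hence $\dim \cY \le 2g$, and we may assume that $g \ge 1$.

Let $H$ be a Laurent polynomial in the $\zeta^\lambda$ with Newton polygon $\Delta$, whose $g$ interior coefficients are algebraically independent over $k$, and whose part on the $i$-th edge is $(\zeta^{\mu_i} - \varepsilon_i(\mu_i))^{d_i}$ times a signed monomial.
The signs can be matched at all four vertices, because by (\ref{eq:pick})
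\[
	\prod_i (-1)^{d_i}\varepsilon_i(\omega_i) = (-1)^{\sum_i d_i}(-1)^{c_3 - c_4}(-1)^{c_1 - c_2} = (-1)^{\sum_i d_i + l} = 1.
\]
Let $C$ be the curve $H = 0$ in the toric surface of $\Delta$.
It has arithmetic genus $g$, and it meets the $i$-th boundary divisor at a single point $P_i$, with multiplicity $d_i$.

The point $P_i$ is smooth.
This is clear if $d_i = 1$.
If $d_i \ge 2$, the section of $\Delta$ at lattice distance $1$ from the $i$-th edge has length greater than $1$, since $\Delta$ has height at least $2$ and is not a triangle.
So it contains an interior lattice point, whose generic coefficient makes the normal derivative at $P_i$ nonzero.

The curve $C$ is integral.
Indeed, dividing $H$ by an interior monomial, we see that $C$ is the generic fibre of a Laurent polynomial $H_1$.
If it were not integral, then by Bertini's theorem $H_1 = \rho(H_2)$ for a rational function $H_2$ and a function $\rho$ of one variable with $\deg\rho > 1$.
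On the torus, $H_2$ omits the poles of $\rho$.
If $\rho$ had two poles, $H_1$ would be a function of one monomial, which is impossible.
Thus we may take $\rho$ to be a polynomial and $H_2$ a Laurent polynomial.
But then $\deg\rho$ divides every $d_i$, a contradiction.

With $P_i(j) = P_i$, we have obtained spectral data.
Let $\cL \in \Pic^{g-1}(C)$ be generic over the coefficients of $H$, and let $w = y(\cL)$.
Apply Proposition~\ref{prop:rec} to $(C, \cL)$ and to any of its conjugates over $k(w)$.
There are only finitely many characters $\chi$ that are trivial on all the $\mu_i$, and each of them acts on the toric surface.
So $(H, \cL)$ has only finitely many conjugates over $k(w)$.
It follows that $k(w)$ has transcendence degree $2g$, and $w$ is a generic point of $\cY$.

Finally, choose $\eta \in L$ with $d_i \mid \eta_i$ and $N = \varphi(\eta) > 0$.
For $\delta \in \Pic^0(C)$, let $\Gamma'(\delta)$ be the closure of the image of $\mathcal{M} \mapsto (y(\mathcal{M}), y(\mathcal{M} \otimes \delta))$.
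These sets are the images under $y \times y$ of the members of one algebraic family, so their degrees are bounded.
By (\ref{eq:shift}), the sets $\Gamma'(mD(\eta))$ satisfy the hypothesis of Lemma~\ref{lem:bdd}~(1) for $\Phi^N$ and $w$.
Lemma~\ref{lem:bdd}~(2) completes the proof.
\end{proof}


\section{Integrable maps as reductions of the Hirota-Miwa equation}\label{sec:main}

In this section, we prove the main theorem.
Let $X \dashrightarrow S$ be an invariant fibration for $F$, and let $S' \dashrightarrow S$ be dominant and generically finite, with $S'$ irreducible.
Let $X'$ be the union of the components of $X \times_S S'$ that dominate $X$.
We call the map $F' = F \times \mathrm{id}$ on $X'$ a finite extension of $F$.
It is the same system as $F$, with finitely many algebraic functions of the first integrals adjoined as new constants of the motion.

\begin{theorem}\label{thm:main}
For a birational self-map $F$ of an irreducible variety $X$, the following are equivalent:
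\begin{itemize}
\item[(1)]
$F$ is algebraically integrable.
\item[(2)]
A finite extension of $F$ is embedded in a recurrence (\ref{eq:gr}).
\item[(3)]
There is a dominant equivariant rational map onto $(X, F)$ from a map embedded in a recurrence (\ref{eq:gr}).
\end{itemize}
If they hold, then in (2) one can take the recurrence (\ref{eq:family}) and the iterate $N = pq(p + 2q)(2p + q)$, with $p = 5n_1$ and $q = 3n_2$, for any primes such that $n_1$ and $n_2 - 2n_1$ are sufficiently large.
If $S$ in Definition~\ref{defi:int} is a point, then $F$ itself is embedded.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2).
Let $S, G, \xi$ be as in Definition~\ref{defi:int}.
Apply Proposition~\ref{prop:curve} with $K_0 = k(S)$, taking $K_1$ so large that the conjugacy between the generic fibre and $G$ is defined over it.
We shall embed the generic fibre as a coset $\cN \otimes G \subset \Pic^{g-1}(C)$.

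Let us first choose $\cN$.
Fix a point $x$ in each component of $G$, and fix representatives $h$ of the finite group $L/(\Lambda + \Z\eta)$.
The conditions $H^0(C, \cN \otimes x \otimes \cO(D(h))) = 0$ define a dense open subset $U$ of $\Pic^{g-1}(C)$.
For $\cN \in U$, they remain true when $x$ is a generic point of $G$.
Since $D(\lambda) \sim 0$ for $\lambda \in \Lambda$ and $D(\eta) \sim \xi \in G$, they then hold for all $h \in L$.
In other words, every generic point of $\cN \otimes G$ is admissible.

The quotient $\Pic^{g-1}(C)/G$ has dimension at least $2$.
Hence a general complete intersection curve in $\Pic^{g-1}(C)$ maps birationally onto its image in the quotient.
As $K_1$ is infinite, we can take such a curve to be defined over $K_1$ and to meet $U$.
All but finitely many of its closed points have the same residue field as their images.
We can therefore choose $\cN \in U$ so that its class $\overline{\cN}$ modulo $G$ satisfies
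\begin{equation}\label{eq:field}
	K_1(\cN) = K_1(\overline{\cN}).
\end{equation}

Denote this finite extension of $K_0$ by $K_2$, and let $S'$ have function field $K_2$.
The generic fibre of $X' \dashrightarrow S'$ is birational to $G$ over $K_2$.
Thus $x \mapsto y(\cN \otimes x)$ defines a rational map
\[
	Y \colon X' \dashrightarrow \cY.
\]
By Proposition~\ref{prop:sol}, it sends generic points to regular points, and $Y \circ F' = \Phi^N \circ Y$.
It remains to show that $Y$ is birational onto its image.
In characteristic $0$, it suffices to show that it is injective on geometric generic points.

Such a point is a pair $(\iota, x)$, where $\iota$ is a $k$-embedding of $K_2$ in an algebraically closed field $\Omega$, and $x$ is a generic point of $G^\iota$.
Suppose that $(\iota, x)$ and $(\iota', x')$ have the same image.
Proposition~\ref{prop:rec} gives an isomorphism between the function fields of $C^\iota$ and $C^{\iota'}$.
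Here $\chi = 1$ because $\mu_2, \mu_3$ generate $\Lambda$, so the isomorphism preserves $u$ and $v$.
By Proposition~\ref{prop:curve}~(2), $\iota$ and $\iota'$ agree on $K_1$.
The two sets of spectral data are thus identical, and the isomorphism is the identity.
The last part of Proposition~\ref{prop:rec} now gives
\[
	\cN^\iota \otimes x \cong \cN^{\iota'} \otimes x'.
\]
Reducing modulo $G$ and using (\ref{eq:field}), we obtain $\iota = \iota'$ on $K_2$, and then $x = x'$.

If $S$ is a point, then $K_2 = k$ and $X' = X$.

(2) $\Rightarrow$ (3).
Use the projection $X' \to X$.

(3) $\Rightarrow$ (1).
Let $W \dashrightarrow X$ be the given map, and let $w$ be the generic point of a component of $W$ that dominates $X$.
It is regular, so its orbit under $\Phi^N$ is bounded by Proposition~\ref{prop:bdd} and Lemma~\ref{lem:bdd}~(2).
This orbit consists of generic points of $W$, at which the map is defined.
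Hence the generic point of $X$ has a bounded orbit, and Lemma~\ref{lem:weil} applies.
\end{proof}

The theorem shows that Hirota's bilinear method always applies to an algebraically integrable map, and that one tau function is enough.

\begin{corollary}\label{cor:tau}
Let $F$ be an algebraically integrable map over $\mathbb{C}$.
There are a recurrence (\ref{eq:family}), an integer $N \ge 1$ and a rational map $\rho$ with the following property.
For every $x$ outside a countable union of proper subvarieties of $X$, the recurrence has a solution without zero terms such that
\[
	F^j(x) = \rho(y_{jN}, y_{jN+1}, \ldots, y_{jN+l-1}) \qquad (j \in \Z).
\]
\end{corollary}
\begin{proof}
Let $W$ be the closure of the image of $Y$, and let $\rho \colon W \dashrightarrow X$ be the composition of $Y^{-1}$ with the projection.
It is dominant and generically finite.
The generic points of $W$ come from solutions without zero terms.
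Hence so do all complex points outside a countable union of nowhere dense subvarieties, and we may require in addition that $\rho$ be defined along their orbits.
It suffices to remove the images of these subvarieties from $X$.
\end{proof}

The next corollary extends the relation between Somos-4 and elliptic curves to all abelian varieties.

\begin{corollary}
Let $A$ be a complex abelian variety and $\xi \in A$.
There are a solution of a recurrence (\ref{eq:family}), an integer $N \ge 1$ and a rational map $\rho$ such that $j\xi = \rho(y_{jN}, \ldots, y_{jN+l-1})$ for all $j \in \Z$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:tau} to the translation by $\xi$, fix one suitable point $x$, and replace $\rho$ by $\rho - x$.
\end{proof}


\section{Conclusion}

We have characterized the maps contained in the one-dimensional reductions of the coefficient-free Hirota-Miwa equation: up to finite extensions, they are precisely the algebraically integrable maps.
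No larger master equation, such as the discrete BKP equation, is needed for this class, and neither are periodic coefficients.
The proof rests on a single construction, a fibre product of degree $15$ that turns an arbitrary curve with a chosen divisor class into a spectral curve.

The recurrences obtained in this way have large order, and we have made no attempt to minimize it.
The finite extension of the first integrals was used to trivialize the generic fibre and to choose points and line bundles on the curve.
We do not know whether it can be avoided when $S$ has positive dimension.

Nonautonomous reductions with the Laurent property, which are described in \cite{mase}, lead to $q$-difference equations that lie outside Theorem~\ref{thm:main}.
It would be interesting to find the class of equations for which they are universal.


\begin{thebibliography}{99}

\bibitem{ak}
A. Altman and S. Kleiman, Bertini theorems for hypersurface sections containing a subscheme, Comm. Algebra 7 (1979), 775--790.

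\bibitem{bms}
J. Bell, R. Moosa and M. Satriano, On invariant rational functions under rational transformations, arXiv:2306.11108.

\bibitem{bgms}
M. Bershtein, P. Gavrylenko, A. Marshakov and M. Semenyakin, Cluster reductions, mutations, and $q$-Painlev\'e equations, arXiv:2411.00325.

\bibitem{brion}
M. Brion, Which algebraic groups are Picard varieties?, Sci. China Math. 58 (2015), 461--478.

\bibitem{doliwa}
A. Doliwa, Desargues maps and the Hirota-Miwa equation, Proc. R. Soc. A 466 (2010), 1177--1200.

\bibitem{fock}
V. V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.

\bibitem{fz}
S. Fomin and A. Zelevinsky, The Laurent phenomenon, Adv. Appl. Math. 28 (2002), 119--144.

\bibitem{fulton}
W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.

\bibitem{ggk}
T. George, A. B. Goncharov and R. Kenyon, The inverse spectral map for dimers, arXiv:2207.10146.

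\bibitem{gk}
A. B. Goncharov and R. Kenyon, Dimers and cluster integrable systems, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 747--813.

\bibitem{hirota}
R. Hirota, Discrete analogue of a generalized Toda equation, J. Phys. Soc. Japan 50 (1981), 3785--3791.

\bibitem{hone}
A. N. W. Hone, Elliptic curves and quadratic recurrence sequences, Bull. London Math. Soc. 37 (2005), 161--171.

\bibitem{hk}
A. N. W. Hone and T. E. Kouloukas, Discrete Hirota reductions associated with the lattice KdV equation, arXiv:2003.08900.

\bibitem{hkq}
A. N. W. Hone, T. E. Kouloukas and G. R. W. Quispel, Some integrable maps and their Hirota bilinear forms, arXiv:1708.09373.

\bibitem{hkw}
A. N. W. Hone, T. E. Kouloukas and C. Ward, On reductions of the Hirota-Miwa equation, SIGMA 13 (2017), 057.

\bibitem{krichever}
I. M. Krichever, Algebraic curves and non-linear difference equations, Russian Math. Surveys 33 (1978), no.~4, 255--256.

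\bibitem{mase}
T. Mase, Investigation into the role of the Laurent property in integrability, J. Math. Phys. 57 (2016), 022703.

\bibitem{miwa}
T. Miwa, On Hirota's difference equations, Proc. Japan Acad. Ser. A 58 (1982), 9--12.

\bibitem{qrt}
G. R. W. Quispel, J. A. G. Roberts and C. J. Thompson, Integrable mappings and soliton equations II, Physica D 34 (1989), 183--192.

\bibitem{rosenlicht}
M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. 78 (1956), 401--443.

\bibitem{serre}
J.-P. Serre, Algebraic Groups and Class Fields, Springer, 1988.

\bibitem{ward}
R. S. Ward, Integrable and solvable systems, and relations among them, Philos. Trans. Roy. Soc. London Ser. A 315 (1985), 451--457.

\bibitem{weil}
A. Weil, On algebraic groups of transformations, Amer. J. Math. 77 (1955), 355--391.

\bibitem{zabrodin}
A. V. Zabrodin, Hirota's difference equations, Theoret. and Math. Phys. 113 (1997), 1347--1392.

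\end{thebibliography}

\end{document}
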